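\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[scale=0.72]{geometry}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}^s}
\newcommand{\Hs}{\widetilde H^s(\Omega)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE A short proof of uniqueness for the inverse\\[1mm] problem of fractional elasticity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We give a short proof of a theorem of Covi, de Hoop and Salo on isotropic fractional elasticity: two pairs of Lam\'e parameters with the same constant exterior values, the same Poisson ratio and the same partial Dirichlet-to-Neumann data are equal. We show that the two Green operators differ by a scalar factor on each side, and we remove this factor by the maximum principle. No reduction to a Schr\"odinger system is needed, and the only unique continuation result we use is proved in a few lines. The theorem is obtained in its original generality.

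\tableofcontents

\section{Introduction}

Fix $n\geq 1$, $s\in(0,1)$ and a bounded open set $\Omega\subset\R^n$, with exterior $\Omega_e:=\R^n\setminus\overline\Omega$. This paper is concerned with the fractional elasticity operator
$$ \E u := (\nabla\cdot)^s\big(C^{1/2}(x):C^{1/2}(y)\,\nabla^s u\big) $$
of Covi, de Hoop and Salo \cite{CdHS23}, whose definition is recalled in Section \ref{sec-operator}. Here $C$ is an isotropic stiffness tensor, and its Lam\'e parameters $L,M$ are subject to the following conditions:
\begin{enumerate}[label=(A\arabic*)]
\item $L,M\in C^{2s+\varepsilon}(\R^n)$ for some $\varepsilon>0$;
\item $L$ and $M$ are constant on $\Omega_e$;
\item $M$ and $K:=L+2M/n$ are bounded below by a positive constant.
\end{enumerate}
Each displacement $f\in C_c^\infty(\Omega_e)$ gives rise to exactly one weak solution $u_f$ of
\begin{equation}\label{direct}
\begin{array}{rll}
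\E u & =0 & \quad\mbox{in }\Omega,\\
u & =f & \quad\mbox{in }\Omega_e,
\end{array}
\end{equation}
and the Dirichlet-to-Neumann (DN) map is $\Lambda_{L,M}f:=\E u_f|_{\Omega_e}$. In the inverse problem the displacements are applied in one open set $W_1\subset\Omega_e$, and the response is observed in another open set $W_2\subset\Omega_e$.

\medskip
\textbf{Q:} \emph{Are $L$ and $M$ determined by the data $\Lambda_{L,M}f|_{W_2}$, $f\in C_c^\infty(W_1)$?}
\medskip

The main result of \cite{CdHS23} gives a positive answer among media which share their Poisson ratio.

\begin{Def}
The Poisson ratio of $(L,M)$ is the function $\nu:=\frac{L}{(n-1)L+2M}$. The notation $(L_1,M_1)\sim(L_2,M_2)$ means that the two pairs are equal on $\Omega_e$ and that $\nu_1=\nu_2$ on all of $\R^n$.
\end{Def}

\begin{The}[{\cite[Theorem 1.2]{CdHS23}}]\label{main}
Let $s\in(0,1)$, let $\Omega\subset\R^n$ be bounded and open, and let $W_1,W_2$ be non-empty open subsets of $\Omega_e$. Suppose that $(L_1,M_1)\sim(L_2,M_2)$, that both pairs satisfy (A1)--(A3), and that
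$$ \Lambda_{L_1,M_1}f|_{W_2}=\Lambda_{L_2,M_2}f|_{W_2}\qquad\mbox{for every } f\in C_c^\infty(W_1). $$
Then $L_1=L_2$ and $M_1=M_2$ in $\R^n$.
\end{The}

Our contribution is a simpler proof. The relation $\sim$ says that $C_2=\rho^2C_1$ for a positive function $\rho$ which equals $1$ in $\Omega_e$. We first write the DN map in terms of the Green operator $G$ of $\Omega$ and an explicit integral operator $S$, which gives the force exerted in $\Omega$ by an exterior displacement. A divergence and curl computation shows that such forces are dense in $L^2(\Omega)$. Equality of the data then gives at once
$$ G_1=\rho\, G_2\,\rho . $$
Applied to test functions, this identity says that $\E_1(\rho e)=0$ in $\Omega$ for each constant vector $e$. Looking at an extremum of $\rho$, we find $\rho\equiv1$.

\subsection{Motivation and connection to the literature}

The proof in \cite{CdHS23} expresses $\E$ through the operators $(-\Delta)^s$ and $(-\Delta)^{s-1}\nabla\nabla\cdot$, and turns \eqref{direct} into a matrix Schr\"odinger system by a fractional Liouville reduction. It then builds a second direct problem with its adjoint and DN maps, recovers the matrix potential by an Alessandrini identity and Runge approximation, and concludes with a matrix-valued version of the elasticity equation. Along the way it uses the Helmholtz decomposition, Sobolev multipliers, pseudodifferential operators on H\"older spaces, and the unique continuation property (UCP) of \cite{GSU20}, proved there by means of Carleman estimates. The same scheme is used for anisotropic conductivities in \cite{C22}. The argument below needs none of this machinery, and takes only basic real and functional analysis for granted. We know of no other proof of Theorem \ref{main}. The uniqueness results of \cite{Li22,FL26} concern different models of fractional elasticity.

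Several of our ideas come from the scalar theory. Deducing density from unique continuation by duality is the method of Ghosh, Salo and Uhlmann \cite{GSU20}. The UCP we need goes back to Riesz \cite{Ri38}, and our proof of it is a variant of the known arguments by polynomial approximation (see \cite{IM20,BS26}). Writing exterior problems in terms of the Green operator is standard in potential theory; see \cite{HL26} for a recent use in an inverse problem. That the proof should end with a homogeneous equation for the ratio of the coefficients is already a feature of \cite{C20,CdHS23}.

Closest in spirit are two papers on the fractional conductivity equation. In the spirit of \cite{GRSU20}, Railo and Zimmermann \cite{RZ22} compare the weighted solutions $\gamma_j^{1/2}u_j$ of two equations directly. Uhlmann and Zimmermann \cite{UZ26} use this comparison to dispense with the Liouville reduction and to treat bounded conductivities. Our identity for $G_1$ and $G_2$ is an operator form of such a comparison. The proof in \cite{UZ26} is scalar and requires measurements on the support of the data, whereas Theorem \ref{main} concerns a system and allows $W_1\cap W_2=\emptyset$. Here the first difficulty is handled by Lemma \ref{density}, and the second by Steps 2 and 3 of the proof of the theorem.

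\subsection{Organization of the rest of the article}
Section \ref{sec-prel} fixes the function spaces and proves the UCP. In Section \ref{sec-operator} we compute the kernel of $\E$, and in Section \ref{sec-green} we express the DN map through the Green operator. Section \ref{sec-proof} contains the density lemma and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec-prel}

\subsection{Sobolev and H\"older spaces}
Displacements and forces take values in $\R^n$; we omit this from the names of the spaces. The brackets $\langle\cdot,\cdot\rangle$ denote the $L^2$ pairing. The space $H^s(\R^n)$ carries the norm $(\|u\|_{L^2}^2+[u]_s^2)^{1/2}$, where
$$ [u]_s^2:=\iint_{\R^{2n}}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy, $$
and $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Elements of $\Hs$ vanish almost everywhere outside $\Omega$, so we may view $\Hs$ as a subspace of $L^2(\Omega)$. Restricting the above integral to $x\in\Omega$ and to $y$ in a fixed ball of $\Omega_e$ gives the Poincar\'e inequality
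\begin{equation}\label{poincare}
\|v\|_{L^2}\lesssim [v]_s\qquad\mbox{for } v\in\Hs .
\end{equation}

We write $C^r(\R^n)$ for the usual space of bounded H\"older functions. Decreasing $\varepsilon$ in (A1), we assume that $r:=2s+\varepsilon$ belongs to $(0,1)\cup(1,2)$. The space $C^r(\R^n)$ is an algebra, and it contains the square root and the reciprocal of any of its elements with a positive lower bound. By definition if $r<1$, and by the mean value theorem if $r>1$,
\begin{equation}\label{second-diff}
|g(z)+g(-z)-2g(0)|\lesssim\|g\|_{C^r}\min(1,|z|^r).
\end{equation}

\subsection{Unique continuation for the Riesz kernel}
Throughout the paper $\alpha:=n+2s$. For a compactly supported scalar distribution $h$ and $x\notin\supp h$, let $Rh(x):=\langle h,|x-\cdot\,|^{-\alpha}\rangle$.

\begin{Lem}[UCP]\label{ucp}
If $Rh$ vanishes in a non-empty open set $W\subset\R^n\setminus\supp h$, then $h=0$.
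\end{Lem}

\begin{proof}
The operator $R$ commutes with mollification. Shrinking $W$, we may therefore assume that $h\in C_c^\infty(\R^n)$ and that $W$ is a ball at positive distance from $\supp h$. We have $\Delta|z|^{-\beta}=\beta(\beta+2-n)|z|^{-\beta-2}$, and the constant is non-zero for $\beta\geq\alpha$. Repeated application of $\Delta$ to $Rh$ thus gives
$$ \int |x-y|^{-\alpha-2j}h(y)\,dy=0\qquad\mbox{for } x\in W,\ j=0,1,2,\dots $$
For $x\in W$ and $y\in\supp h$, the variable $t=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. There, by the Weierstrass theorem, $e^{-1/t}$ is a uniform limit of linear combinations of the functions $t^{\alpha/2+j}$. Hence $e^{-|\cdot|^2}*h$ vanishes in $W$. This function is real analytic, so it vanishes everywhere, and taking Fourier transforms gives $h=0$.
\end{proof}

\section{The kernel of the fractional elasticity operator}\label{sec-operator}

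The stiffness tensor acts on $n\times n$ matrices by $CA=L(\tr A)I+M(A+A^T)$, and $C^{1/2}$ is its non-negative square root. With $\theta:=(x-y)/|x-y|$ and a normalizing constant $C_{n,s}>0$, the fractional gradient is
$$ \nabla^su(x,y):=\Big(\frac{C_{n,s}}{2}\Big)^{1/2}\frac{(u(y)-u(x))\otimes\theta}{|x-y|^{n/2+s}}, $$
and $(\nabla\cdot)^s$ is its adjoint. Thus $\E$ is the operator of the bilinear form
$$ B(u,v):=\iint_{\R^{2n}}\big(C^{1/2}(x):C^{1/2}(y)\,\nabla^su\big):\nabla^sv\;dx\,dy,\qquad u,v\in H^s(\R^n), $$
where $C^{1/2}(x):C^{1/2}(y)$ is the composition of the two maps. This is the form by which weak solutions and the DN map are defined in \cite[Section 4]{CdHS23}.

\begin{Lem}[Kernel representation]\label{kernel}
Let $m:=\sqrt M$, $\kappa:=\sqrt K$, and set
$$ a:=m(x)m(y),\qquad b:=\kappa(x)\kappa(y)+\Big(1-\frac2n\Big)m(x)m(y),\qquad J(x,y):=C_{n,s}\frac{aI+b\,\theta\otimes\theta}{|x-y|^{\alpha}} . $$
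Then
\begin{equation}\label{form}
B(u,v)=\frac12\iint_{\R^{2n}}J(x,y)\big(u(x)-u(y)\big)\cdot\big(v(x)-v(y)\big)\,dx\,dy .
\end{equation}
The functions $a$ and $a+b$ lie between two positive constants. Consequently $J(x,y)=J(y,x)$ is a positive definite symmetric matrix, and $B(u,u)$ is comparable to $[u]_s^2$.
\end{Lem}

\begin{proof}
The map $C$ multiplies $I$ by $nK$, trace-free symmetric matrices by $2M$, and antisymmetric matrices by $0$. The corresponding eigenvalues of $C^{1/2}(x):C^{1/2}(y)$ are $n\kappa(x)\kappa(y)$, $2a$ and $0$. This composition is therefore the map $A\mapsto(b-a)(\tr A)I+a(A+A^T)$. Applying it to $\xi\otimes\theta$ and pairing with $\eta\otimes\theta$ gives $a\,\xi\cdot\eta+b\,(\xi\cdot\theta)(\eta\cdot\theta)$, which proves \eqref{form}. Every eigenvalue of $aI+b\,\theta\otimes\theta$ equals $a$ or $a+b=\kappa(x)\kappa(y)+(2-\frac2n)a$, so the remaining claims follow from (A1) and (A3).
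\end{proof}

On H\"older functions the operator can be evaluated pointwise, in the same way as the fractional Laplacian.

\begin{Lem}[Pointwise formula]\label{pointwise}
For $u\in C^r(\R^n)$, the limit
$$ \E u(x):=\lim_{\delta\to0}\int_{|x-y|>\delta}J(x,y)\big(u(x)-u(y)\big)\,dy $$
exists for every $x$ and defines a bounded continuous function. If also $u\in H^s(\R^n)$, then $B(u,v)=\langle\E u,v\rangle$ for all $v\in\Hs$.
\end{Lem}

\begin{proof}
Put $y=x+z$. The integrand is the sum over $h\in\{m,\kappa\}$ of terms
$$ h(x)A_h(z)g_x(z),\qquad g_x(z):=h(x+z)\big(u(x)-u(x+z)\big), $$
where $A_h$ is an even matrix function with $|A_h(z)|\lesssim|z|^{-\alpha}$. By evenness we may replace $g_x(z)$ with $\frac12(g_x(z)+g_x(-z))$. Now $g_x(0)=0$, and $g_x$ is bounded in $C^r$ uniformly in $x$. By \eqref{second-diff}, the new integrand is dominated by a fixed multiple of $|z|^{-\alpha}\min(1,|z|^r)$, which is integrable because $r>2s$. It is also continuous in $x$. Hence the truncated integrals converge boundedly to a continuous function.

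By the symmetry of $J$, the part of \eqref{form} with $|x-y|>\delta$ equals the pairing of the truncated integral with $v$. Letting $\delta\to0$ proves the last claim.
\end{proof}

\section{The Green operator and the DN map}\label{sec-green}

By Lemma \ref{kernel} and \eqref{poincare}, the form $B$ is an equivalent inner product on $\Hs$. So for each $F\in L^2(\Omega)$ there is a unique $GF\in\Hs$ with
$$ B(GF,v)=\langle F,v\rangle\qquad\mbox{for all } v\in\Hs, $$
and the \emph{Green operator} $G$ is bounded on $L^2(\Omega)$. For $f\in C_c^\infty(\Omega_e)$ we define the \emph{exterior force} $Sf\in L^2(\Omega)$ by
$$ Sf(x):=\int J(x,y)f(y)\,dy,\qquad x\in\Omega . $$
A weak solution of \eqref{direct} is a function $u_f\in f+\Hs$ with $B(u_f,v)=0$ for all $v\in\Hs$. The DN map is given by $\langle\Lambda_{L,M}f,g\rangle:=B(u_f,g)$ for $g\in C_c^\infty(\Omega_e)$.

\begin{Pro}[Well-posedness and DN map]\label{dn}
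For $f\in C_c^\infty(\Omega_e)$, the unique weak solution of \eqref{direct} is $u_f=f+GSf$. If $g\in C_c^\infty(\Omega_e)$ and $\supp f\cap\supp g=\emptyset$, then
\begin{equation}\label{dn-formula}
\langle\Lambda_{L,M}f,g\rangle=-\iint J(x,y)f(y)\cdot g(x)\,dx\,dy-\langle GSf,Sg\rangle .
\end{equation}
\end{Pro}

\begin{proof}
If $u,v\in H^s(\R^n)$ have disjoint compact supports, then \eqref{form} reduces to
$$ B(u,v)=-\iint J(x,y)u(y)\cdot v(x)\,dx\,dy. $$
In particular $B(f,v)=-\langle Sf,v\rangle$ for $v\in\Hs$. Thus $f+w$, with $w\in\Hs$, is a weak solution if and only if $w=GSf$. Finally, $B(u_f,g)=B(f,g)+B(g,GSf)$, which is \eqref{dn-formula}.
\end{proof}

\section{Density of the exterior forces and proof of the main theorem}\label{sec-proof}

\begin{Lem}[Density of the exterior forces]\label{density}
For every non-empty open set $W\subset\Omega_e$, the space $\{Sf: f\in C_c^\infty(W)\}$ is dense in $L^2(\Omega)$.
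\end{Lem}

\begin{proof}
Let $w\in L^2(\Omega)$ be orthogonal to this space, and extend it by zero. By (A2), for $x\in\Omega_e$ the coefficients $a,b$ of Lemma \ref{kernel} depend on $y$ only. Writing $z=x-y$ and using the symmetry of $J$, we see that
$$ U(x):=\int_\Omega\Big(a(y)\frac{w(y)}{|z|^{\alpha}}+b(y)\frac{(z\cdot w(y))\,z}{|z|^{\alpha+2}}\Big)\,dy $$
vanishes for $x\in W$. If $V$ denotes the integrand, its $x$-derivatives are
$$ \partial_iV_j=|z|^{-\alpha-2}\Big(-\alpha a\,z_iw_j+b\,w_iz_j+b\,(z\cdot w)\Big[\delta_{ij}-(\alpha+2)\frac{z_iz_j}{|z|^2}\Big]\Big). $$
We take the antisymmetric part and the trace, and use $\partial_i|z|^{-\alpha}=-\alpha z_i|z|^{-\alpha-2}$. After integration in $y$ this gives, in $W$,
$$ 0=\partial_iU_j-\partial_jU_i=R\big(\partial_i(pw_j)-\partial_j(pw_i)\big),\qquad 0=\nabla\cdot U=R\big(\nabla\cdot(qw)\big), $$
where
$$ p:=a+\frac{1}{n+2s}\,b,\qquad q:=a+\frac{1+2s}{n+2s}\,b . $$
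Both $p$ and $q$ are convex combinations of $a$ and $a+b$, so they are bounded and positive.

The distributions to which $R$ is applied are supported in $\overline\Omega$, and so they vanish by Lemma \ref{ucp}. In other words, $pw$ is curl-free and $qw$ is divergence-free in $\R^n$. For almost every $\xi$, the vector $\widehat{pw}(\xi)$ is then parallel to $\xi$, while $\widehat{qw}(\xi)$ is orthogonal to $\xi$. Plancherel's theorem gives $\int_\Omega pq\,|w|^2\,dy=0$, so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A subscript $j=1,2$ marks the objects belonging to $(L_j,M_j)$. Clearing denominators in $\nu_1=\nu_2$ gives $L_1M_2=L_2M_1$. Hence $(L_2,M_2)=\rho^2(L_1,M_1)$, where $\rho:=(M_2/M_1)^{1/2}$ belongs to $C^r(\R^n)$, has a positive lower bound, and equals $1$ in $\Omega_e$. By Lemma \ref{kernel},
\begin{equation}\label{gauge}
J_2(x,y)=\rho(x)\rho(y)J_1(x,y).
\end{equation}
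We have to show that $\rho\equiv1$.

\medskip
\textbf{Step 1.} Shrink $W_1$ and $W_2$ so that they are disjoint, and let $f\in C_c^\infty(W_1)$, $g\in C_c^\infty(W_2)$. By \eqref{gauge}, the double integral in \eqref{dn-formula} is the same for both media, and $S_2=\rho S_1$. The equality of the data therefore reads
$$ \langle G_1S_1f,S_1g\rangle=\langle \rho\,G_2(\rho S_1f),S_1g\rangle . $$
By Lemma \ref{density}, both $S_1f$ and $S_1g$ range over dense subspaces of $L^2(\Omega)$. Since $G_1,G_2$ are bounded, we obtain
\begin{equation}\label{green}
G_1=\rho\,G_2\,\rho\qquad\mbox{on } L^2(\Omega).
\end{equation}

\textbf{Step 2.} Let $u\in C_c^\infty(\Omega)$ and $F:=\E_2u|_\Omega$. Lemma \ref{pointwise} shows that $u=G_2F$, so \eqref{green} gives $\rho u=G_1(F/\rho)$. Thus $\rho u$ belongs to $\Hs\cap C^r(\R^n)$, and by Lemma \ref{pointwise} again $\E_1(\rho u)=F/\rho$ in $\Omega$. This holds at every point of $\Omega$, as both sides are continuous. Using \eqref{gauge}, we get for $x\in\Omega$
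\begin{equation}\label{commutator}
\begin{split}
0&=\E_1(\rho u)(x)-\rho(x)^{-1}\E_2u(x)\\
&=\lim_{\delta\to0}\int_{|x-y|>\delta}J_1(x,y)\Big[\rho(x)u(x)-\rho(y)u(y)-\rho(y)\big(u(x)-u(y)\big)\Big]\,dy\\
&=\lim_{\delta\to0}\int_{|x-y|>\delta}\big(\rho(x)-\rho(y)\big)J_1(x,y)u(x)\,dy .
\end{split}
\end{equation}
Fix a unit vector $e$. For each $x\in\Omega$ we can choose $u$ with $u(x)=e$, and then the last line is $\E_1(\rho e)(x)$. Hence the continuous function $\E_1(\rho e)$ vanishes in $\Omega$, and so also in $\overline\Omega$.

\medskip
\textbf{Step 3.} Suppose that $\rho\not\equiv1$. Since $\rho-1$ is continuous and supported in $\overline\Omega$, the function $\rho$ attains a global maximum or minimum at some $x_0\in\overline\Omega$ with $\rho(x_0)\neq1$. By Step 2,
$$ 0=e\cdot\E_1(\rho e)(x_0)=\lim_{\delta\to0}\int_{|x_0-y|>\delta}\big(\rho(x_0)-\rho(y)\big)\,J_1(x_0,y)e\cdot e\;dy . $$
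Because $J_1$ is positive definite, the integrand does not change sign, and it is non-zero for all $y\in\Omega_e$. This is a contradiction. Thus $\rho\equiv1$, that is, $(L_1,M_1)=(L_2,M_2)$.
\end{proof}

\begin{Rem}
The reduction to a Schr\"odinger system is motivated in \cite[Remark 7.3]{CdHS23} by the fact that the exterior data of a Runge sequence are uncontrolled, and do not drop out of an integral identity involving $\E_1-\E_2$. Formula \eqref{dn-formula} avoids this problem. Its first term cancels exactly, and its second term sees $f$ and $g$ only through $Sf$ and $Sg$, which are the functions that converge. All that is left of the Liouville reduction is the identity \eqref{commutator}, which compares the two media with each other.
\end{Rem}

\begin{Rem}
In the proof of \cite[Lemma 7.1]{CdHS23}, the UCP is applied to a combination of the Helmholtz components of a field supported in $\overline\Omega$. Such components need not vanish in $\Omega_e$, so that step calls for a further argument. The divergence and the curl preserve supports, and the question does not arise in Lemma \ref{density}.
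\end{Rem}

\begin{thebibliography}{GRSU20}

\bibitem[BS26]{BS26} D. Berger and R. L. Schilling. On the unique continuation principle for a class of translation invariant nonlocal operators. arXiv:2604.02357, 2026.

\bibitem[Cov20]{C20} G. Covi. Inverse problems for a fractional conductivity equation. \emph{Nonlinear Anal.} 193:111418, 2020.

\bibitem[Cov22]{C22} G. Covi. Uniqueness for the anisotropic fractional conductivity equation. arXiv:2212.11331, 2022.

\bibitem[CdHS23]{CdHS23} G. Covi, M. de Hoop and M. Salo. Uniqueness in an inverse problem of fractional elasticity. \emph{Proc. R. Soc. A} 479(2278):20230474, 2023. Our numbering and comments refer to the preprint arXiv:2209.15316.

\bibitem[FL26]{FL26} S.-R. Fu and L. Li. Inverse problems for fractional elasticity with variable elastic coefficients. arXiv:2612.01986, 2026.

\bibitem[GRSU20]{GRSU20} T. Ghosh, A. R\"uland, M. Salo and G. Uhlmann. Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement. \emph{J. Funct. Anal.} 279:108505, 2020.

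\bibitem[GSU20]{GSU20} T. Ghosh, M. Salo and G. Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE} 13(2):455--475, 2020.

\bibitem[HL26]{HL26} B. Harrach and Y.-H. Lin. The Calder\'on problem for the fractional Schr\"odinger equation at a single point. arXiv:2610.36253, 2026.

\bibitem[IM20]{IM20} J. Ilmavirta and K. M\"onkk\"onen. Unique continuation of the normal operator of the X-ray transform and applications in geophysics. \emph{Inverse Problems} 36:045014, 2020.

\bibitem[Li22]{Li22} L. Li. On inverse problems arising in fractional elasticity. \emph{J. Spectr. Theory} 12(4):1383--1404, 2022.

\bibitem[RZ22]{RZ22} J. Railo and P. Zimmermann. Low regularity theory for the inverse fractional conductivity problem. arXiv:2208.11465, 2022.

\bibitem[Rie38]{Ri38} M. Riesz. Int\'egrales de Riemann--Liouville et potentiels. \emph{Acta Sci. Math. (Szeged)} 9:1--42, 1938.

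\bibitem[UZ26]{UZ26} G. Uhlmann and P. Zimmermann. Fractional Calder\'on problem with $L^\infty$-conductivities. arXiv:2610.17524, 2026.

\end{thebibliography}

\end{document}
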